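\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sX}{\mathcal X}
\newcommand{\cstar}{\ensuremath{\text{C}^{*}}-}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lat}{Lat}

\begin{document}

\title{Lie Ideals and Similarity without Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopenwasser and Paulsen proved that a closed subspace of a Banach
bimodule is invariant under inner derivations if, and only if, it is
invariant under conjugation by the identity component of the invertible
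group. We deduce this theorem from one identity and the triangle
inequality. The proof uses no exponentials, no Taylor series and no
information about generators of the group.

We also shorten the proof of their companion result on strongly closed
subspaces, and extend it to every totally atomic CSL algebra.
\end{abstract}
\maketitle

\section{Introduction} \label{intro}

Conjugation by an element close to the identity is described, to first
order, by a commutator. Hence it moves a Lie ideal only to second
order. Every conjugate of a Lie ideal is again a Lie ideal, so the
same is true at each point of the invertible group. A quantity which
everywhere changes only to second order is locally constant. In
section~\ref{Lie_sim} we apply this reasoning to the distance from a
fixed vector to the conjugates of the subspace. This proves the main
theorem of Hopenwasser and Paulsen \cite[Theorem~1]{HP} in its full
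generality.

The proof in \cite{HP} is also short, but it rests on two further
pieces of analysis. One is the theorem that each element of the
identity component is a finite product of exponentials, which requires
the logarithm in a Banach algebra. The other is the Taylor expansion of
the vector valued function $e^{-ta}xe^{ta}$, whose coefficients are
found by induction. (The formula
$e^{a}xe^{-a}=e^{\operatorname{ad}a}x$ packages the second step but does
not remove the first.) The proof below needs neither. It uses only that
the invertibles form an open set on which inversion is continuous, and
that a real function with zero derivative on an interval is constant.

Section~\ref{atomic} is not needed for the main theorem. It concerns
\cite[Theorem~2]{HP}, on strongly closed subspaces over certain CSL
algebras whose atoms are ordered like a set of integers. There we
replace operator valued analytic functions by a computation with
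commutators, and the hypothesis on the order disappears.

We write $[a,x]=ax-xa=-[x,a]$. A linear subspace $\sL$ of a bimodule
over a unital algebra $\sA$ is a \emph{Lie subspace} when
$[a,x]\in\sL$ for all $a\in\sA$ and $x\in\sL$; the Lie subspaces of
$\sA$ itself are its \emph{Lie ideals}. The group of invertibles is
denoted by $\sA^{-1}$, and $\sL$ is \emph{similarity invariant} when
$b^{-1}\sL b\subseteq\sL$ for all $b\in\sA^{-1}$.

The subject originates with Herstein \cite{Her}. The easier
implication, from invariance to the Lie property, is attributed in
\cite{HP} to Topping, and we keep his idea of differentiating at the
identity. Related equivalences are due to Marcoux and Murphy \cite{MM}
and Robert \cite{Rob} for \cstar algebras, and to Gardella, Lee and
Thiel \cite{GLT} in a purely algebraic setting. Shulman and Shulman
\cite{SS} studied the algebra generated by the inner derivations of a
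bimodule. Invariance under conjugation by $1-a$, for $\|a\|<1$, can be
extracted from their two-variable functional calculus
\cite[Theorem~2.3 and Corollary~3.2]{SS}; this route again involves an
induction and a power series. Our argument borrows two classical
ideas. The first, from Lie theory, is to show that a point is fixed by
a connected group by checking that its orbit map has zero derivative.
The second, from differential equations, is to test the invariance of a
closed set with a distance function; see Brezis \cite{Bre}. We have not
seen them used to prove the present theorem.

\section{Lie Subspaces and Similarity} \label{Lie_sim}

Let $\sA$ be a unital Banach algebra. As in \cite{HP}, a \emph{bounded
Banach $\sA$-bimodule} is a Banach space $\sX$ with a unital bimodule
action satisfying $\|axb\|\le K\|a\|\,\|x\|\,\|b\|$ for some constant
$K$. Let $\sG$ be the connected component of $1$ in $\sA^{-1}$.

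\begin{theorem}[Hopenwasser--Paulsen] \label{Th_sim}
A closed subspace $\sL$ of a bounded Banach $\sA$-bimodule $\sX$ is a
Lie subspace if, and only if, $b^{-1}\sL b\subseteq\sL$ for all
$b\in\sG$.
\end{theorem}

\begin{proof}
Suppose that $\sL$ is a Lie subspace. Fix $x\in\sL$ and put
\[
f(b)=\dist(x,\,b\sL b^{-1}),\qquad b\in\sA^{-1}.
\]
Since $f(1)=0$ and $b\sL b^{-1}$ is closed, it suffices to show that
$f$ is constant on $\sG$.

Let $b$ and $c=1+h$ be invertible. The space $\sM=b\sL b^{-1}$ is a Lie
subspace, because $[a,bub^{-1}]=b[b^{-1}ab,u]b^{-1}$. For $y\in\sM$ we
have $cyc^{-1}=y+[h,y]c^{-1}$, and so
\[
y-h[h,y]c^{-1}=c\bigl(y-[h,y]\bigr)c^{-1}\in c\sM c^{-1}.
\]
By the triangle inequality,
$f(cb)\le\|x-y\|+2K\|c^{-1}\|\,\|h\|^2\|y\|$. Take the infimum over
those $y\in\sM$ with $\|y\|\le2\|x\|$; the others are farther from $x$
than $0$ is. This gives
\[
f(cb)-f(b)\le 4K\|x\|\,\|c^{-1}\|\,\|c-1\|^2 .
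\]
The same inequality for the pair $(cb,c^{-1})$ in place of $(b,c)$
bounds $f(b)-f(cb)$. As $c^{-1}-1=-c^{-1}h$, we obtain
$f(b+hb)-f(b)=O(\|h\|^2)$ as $h\to0$. Thus $f$ has derivative zero
along every line segment in $\sA^{-1}$. It is therefore constant on
each ball in this open set, and hence on $\sG$.

For the converse, let $x\in\sL$ and $a\in\sA$. For small real $t\ne0$,
the element $c=1+ta$ lies in $\sG$, so $\sL$ contains
$(c^{-1}xc-x)/t=c^{-1}[x,a]$. Letting $t\to0$ gives $[x,a]\in\sL$.
\end{proof}

When $\sA^{-1}$ is connected, then, the closed Lie subspaces are
exactly the closed similarity invariant subspaces. The application to
AF algebras follows as in \cite{HP}.

\begin{corollary}
Suppose that $\sD\subseteq\sA\subseteq\sB$, where $\sB$ is a unital AF
\cstar algebra, $\sD$ is a canonical masa and $\sA$ is a closed
subalgebra. Then the closed Lie subspaces of $\sB$ over $\sA$ coincide
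with the closed subspaces invariant under similarities from $\sA$.
\end{corollary}

\begin{proof}
Such an algebra $\sA$ is the closure of an increasing union of finite
dimensional subalgebras \cite[Chapter~4]{Pow}. So each invertible
element is joined by a segment in $\sA^{-1}$ to an element $b$ with
finite spectrum. The complex numbers $\lambda$ for which
$1+\lambda(b-1)$ is invertible form a cofinite, hence connected, set
containing $0$ and $1$. Thus $\sA^{-1}=\sG$.
\end{proof}

In general, $\sG$ cannot be replaced by $\sA^{-1}$. The following
example is a Banach version of the obstruction in
\cite[Lemma~2.8]{SS}.

\begin{example} \label{circle}
Let $\sA=C^1(\mathbb T)$ act on $\sX=\sA\oplus C(\mathbb T)$ by
$a(u,v)=(au,av+a'u)$ and $(u,v)a=(ua,va)$, where $a'=da/d\theta$. The
pairs $(u,v)$ with $u$ constant and $\int v\,d\theta=0$ form a closed
Lie subspace $\sL$, since $[a,(u,v)]=(0,a'u)$. But for $b=e^{i\theta}$
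we have $b^{-1}(1,0)b=(1,-i)\notin\sL$.
\end{example}

\section{Totally Atomic CSL Algebras} \label{atomic}

In spite of Example~\ref{circle}, the commutators formed from a Lie
subspace remain in it under every similarity. No topology is involved.
In the proof, identity \eqref{cyclic} is the one used by Herstein
\cite{Her}, and the formula for $2by$ is a form of
\cite[Lemma~2.12(i)]{SS}.

\begin{lemma} \label{alg}
Let $\sL$ be a Lie subspace of a unital bimodule $\sX$ over a unital
complex algebra $\sA$. If $x\in\sL$, $a\in\sA$ and $b\in\sA^{-1}$, then
$[a,b^{-1}xb]$ and $b^{-1}[a,x]b$ belong to $\sL$.
\end{lemma}

\begin{proof}
For all $y\in\sX$ and $d\in\sA$,
\begin{equation} \label{cyclic}
[b,yd]+[y,db]+[d,by]=0.
\end{equation}
If $y=[b,u]$ with $u\in\sL$, then $y$ and $2by=[b^2,u]+[b,y]$ both lie
in $\sL$. So \eqref{cyclic} shows that $[b,[b,u]d]\in\sL$ for all
$u\in\sL$ and $d\in\sA$. Now put
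\[
z=x-b^{-1}xb=b^{-1}[b,x]=[b,x]b^{-1}+[b,[b^{-1},x]].
\]
Treating the last two summands separately, we get $[b,zd]\in\sL$ for
all $d$. Also $bz=[b,x]\in\sL$. Thus \eqref{cyclic}, with $y=z$ and
$d=ab^{-1}$, gives $[z,a]\in\sL$. This proves the first assertion. The
second follows from $b^{-1}[a,x]b=[b^{-1}ab,b^{-1}xb]$.
\end{proof}

Let $\sA\subseteq\sB(\sH)$ be a CSL algebra, that is, a reflexive
algebra whose invariant projections commute. An \emph{atom} is a
minimal non-zero projection of the form $P-Q$, with $Q\le P$ in
$\Lat\sA$. Distinct atoms are orthogonal, and $\Lat\sA$ is
\emph{totally atomic} if they sum to $I$. Assume this, and define
$\Delta(y)=\sum_e eye$ for $y\in\sB(\sH)$. Here and below, sums run
over the atoms and converge strongly.

Each atom lies under, or is orthogonal to, each projection in
$\Lat\sA$. Hence the range of $\Delta$, the von Neumann algebra
$\sE=\bigoplus_e\sB(e\sH)$, is contained in $\sA$. Compression to a
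difference of nested invariant projections is multiplicative on $\sA$,
so $\Delta$ restricts to a unital homomorphism of $\sA$ onto $\sE$.
Finally, since $[e,[e,y]]=ey+ye-2eye$,
\begin{equation} \label{offdiag}
y-\Delta(y)=\tfrac12\sum_e\,[e,[e,y]],\qquad y\in\sB(\sH).
\end{equation}

The next theorem contains \cite[Theorem~2]{HP}. For Lie ideals in nest
algebras, atomic or not, the conclusion is due to Marcoux and Sourour
\cite{MS}. Lie ideals in reflexive algebras are also the subject of Lu
and Yu \cite{LY}; we have not compared the theorem with that paper, and
claim no priority for the statement.

\begin{theorem} \label{CSL}
If $\sA\subseteq\sB(\sH)$ is a CSL algebra with totally atomic lattice,
then every strongly closed Lie subspace $\sL\subseteq\sB(\sH)$ over
$\sA$ is similarity invariant.
\end{theorem}

\begin{proof}
Let $x\in\sL$, $b\in\sA^{-1}$ and $x_0=\Delta(x)$. By \eqref{offdiag},
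$x-x_0$ is a strong limit of sums of commutators $[e,u]$ with
$u\in\sL$. Hence $x_0\in\sL$ and, by Lemma~\ref{alg},
$b^{-1}(x-x_0)b\in\sL$.

It remains to consider $w=b^{-1}x_0b$, an element of $\sA$.
Lemma~\ref{alg} gives $[e,w]\in\sL$ for every atom $e$, so
$w-\Delta(w)\in\sL$ by \eqref{offdiag}. Moreover,
$\Delta(w)=d^{-1}x_0d$, where $d=\Delta(b)$ is invertible in $\sE$. The
invertible group of a von Neumann algebra is connected, so $d\in\sG$.
Since $\sL$ is norm closed, Theorem~\ref{Th_sim} gives
$\Delta(w)\in\sL$. Thus $w\in\sL$.
\end{proof}

\end{document}
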